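\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bh}{\mathbf{h}}

\title{Small fractional parts of pseudo-polynomials by a choice of scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J54, 11L07, 11L20}
\keywords{Diophantine inequalities, Heilbronn set, pseudo-polynomials, exponential sums}

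\begin{document}

\begin{abstract}
We give a short proof of the theorem of Madritsch and Tichy that, for a pseudo-polynomial $f$ and any real $\xi$, the inequality $\norm{\xi\fl{f(n)}}\ll_f N^{-\eta}$ has a solution $n\leq N$, and even a prime one. The length of summation is chosen so that every exponential sum that occurs either has non-negative real part or is covered by one derivative test. The method also proves their simultaneous inequality over the integers and a corrected form of the one over the primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\norm{t}$ be the distance from $t$ to $\Z$. Dirichlet's theorem provides, for real $\xi$ and $N\in\N$, a positive integer $n\leq N$ with $\norm{\xi n}<1/N$. The analogue for higher powers goes back to Vinogradov~\cite{Vin}.

\begin{thm}\label{thm:vinogradov}
For each $j\in\N$ there is $\eta_j>0$ such that, uniformly in $\xi\in\R$,
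\[\min_{1\leq n\leq N}\norm{\xi n^j}\ll_j N^{-\eta_j}.\]
\end{thm}

The exponents were improved by Heilbronn~\cite{Hei}, Zaharescu~\cite{Zah} and Baker~\cite{Bak2}, among others; the monograph~\cite{Bak1} describes the classical theory. L\^e and Spencer~\cite{LS} extended the theorem to systems of jointly intersective polynomials.

Madritsch and Tichy~\cite{MT} replaced $n^j$ by $\fl{f(n)}$ or $\fl{f(p)}$, where $p$ is prime and $f$ is a pseudo-polynomial such as $x^c+x^k$ with $c\notin\Z$. Their proof removes the integer part by a digit decomposition and Vaaler polynomials. It then needs estimates for sums of $e(\beta f(n))$, where $e(t)=e^{2\pi it}$, in a wide range of $\beta$. If the polynomial part of $f$ dominates, the smaller $\beta$ require a second family of estimates, built on rational approximation and Harman's bilinear forms. For very well approximable $\xi$ a further equidistribution argument produces values $\fl{f(n)}$ with a prescribed divisor. Minelli~\cite{Min1,Min2} obtained better exponents for large classes of $f$ by combining this plan with the derivative test of Heath-Brown~\cite{HB}. These three papers are the closest earlier work known to us.

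The purpose of this note is to give a much shorter proof. Put $u=f-\frac12$. It is enough to make $\norm{u(n)}$ and $\norm{\xi u(n)}$ small, and we detect this with a kernel whose Fourier coefficients are non-negative. The frequencies are then $\beta=h_0+h_1\xi$ with $|h_0|,|h_1|\leq H$. A counting argument gives a length $X$, polynomial in $H$, for which each of them satisfies $|\beta|\leq X^{-C}$ or $|\beta|\geq X^{-1/C}$, where $C$ is as large as we please. Frequencies of the first kind contribute a non-negative amount and can be dropped. For those of the second kind the non-integral power alone causes cancellation, whatever the polynomial part is. Thus the digit decomposition, the second family of estimates and the divisibility argument all disappear.

The individual devices are familiar. Treating $\xi\fl{f(n)}$ through the pair $(f(n),\xi f(n))$ is standard (\textit{cf.}~\cite{BKQW}). Positivity of Fourier coefficients is used for polynomial recurrence in~\cite[Appendix~A]{GT}. Searching a sequence of scales for a gap is common in additive combinatorics, and a shorter range of $n$ already appears in~\cite{MT} for well approximable $\xi$. Our exponential sum estimate follows the pattern of Bergelson \textit{et al.}~\cite{BKMST} and of~\cite[Section~4]{MT}, and we prove it in full. What we add is the reduction of the whole theorem to this one easy estimate.

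Section~\ref{sec:results} contains the statements and Section~\ref{sec:sums} the exponential sum estimate. The main theorems are proved in Section~\ref{sec:single}, and their simultaneous versions in Section~\ref{sec:multi}.

\section{Pseudo-polynomials and statement of results}\label{sec:results}

\begin{defi}
A pseudo-polynomial is a finite sum $f(x)=\sum_j\alpha_jx^{\theta_j}$ with coefficients $\alpha_j>0$ and distinct real exponents $\theta_j\geq1$, not all of which are integers.
\end{defi}

The main results are the following two, which are Theorems 2.3 and 2.6 of~\cite{MT}.

\begin{thm}\label{thm:single}
For every pseudo-polynomial $f$ there is $\eta>0$, depending only on the exponents of $f$, such that for all $\xi\in\R$ and $N\in\N$
\[\min_{1\leq n\leq N}\norm{\xi\fl{f(n)}}\ll_f N^{-\eta}.\]
\end{thm}

\begin{thm}\label{thm:single_prime}
For $N\geq2$, Theorem~\ref{thm:single} remains true if the minimum is taken over the primes $p\leq N$.
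\end{thm}

As in~\cite{MT}, these theorems assert the existence of $\eta$. Our value of $\eta$ is small, and we do not recover the numerical exponents stated in~\cite{MT} for $x^c+x^k$, or those of~\cite{Min1,Min2}.

Next comes Theorem 2.8 of~\cite{MT}. The linear independence over $\Q$ assumed there is not needed.

\begin{thm}\label{thm:multi}
Let $f_1,\ldots,f_k$ be pseudo-polynomials and $\ell\in\N$. There is $\eta>0$ such that, uniformly for all real $\ell\times k$ matrices $A=(a_{ij})$ and all $N\in\N$,
\[\min_{1\leq n\leq N}\max_{1\leq i\leq\ell}\Bigl\Vert\sum_{j=1}^ka_{ij}\fl{f_j(n)}\Bigr\Vert\ll_{\ell,f_1,\ldots,f_k}N^{-\eta}.\]
\end{thm}

\begin{rem}\label{rem:counter}
The analogue over the primes is stated in~\cite[Theorem~2.9]{MT} for $\Q$-linearly independent $f_j$, but it fails in that generality. For $f_1=x^{3/2}$, $f_2=x^{3/2}+x$ and $A=(-\frac14,\frac14)$ the sum equals $p/4$, and $\norm{p/4}\geq\frac14$ for every prime $p$. We therefore use a different hypothesis, which holds automatically for $k=1$.
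\end{rem}

\begin{thm}\label{thm:multi_prime}
Suppose that no non-zero polynomial is a real linear combination of $f_1,\ldots,f_k$. Then, for $N\geq2$, Theorem~\ref{thm:multi} remains true if the minimum is taken over the primes $p\leq N$.
\end{thm}

\section{Exponential sum estimates}\label{sec:sums}

For an integer $X\geq2$ we write $\E\psi$ for either of the averages
\begin{equation}\label{eq:averages}
\frac1X\sum_{n\leq X}\psi(n),\qquad
\Bigl(\sum_{p\leq X}\log p\Bigr)^{-1}\sum_{p\leq X}\psi(p)\log p.
\end{equation}
The only estimate we need is the following.

\begin{prop}\label{prop:sums}
Let $d\in\N$ and let $\Theta\subset(1,d)\setminus\Z$ be finite and non-empty. There is $\delta=\delta(d,\Theta)\in(0,1)$ with the following property. Let
\[F(x)=P(x)+\sum_{\theta\in\Theta}\beta_\theta x^\theta,\]
where $P$ is any real polynomial of degree at most $d$. Suppose that each $\beta_\theta\in\R$ satisfies
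\[|\beta_\theta|\leq X^{-d}\qquad\text{or}\qquad X^{-\delta}\leq|\beta_\theta|\leq X^{\delta},\]
and that the second alternative occurs at least once. Then $\E e(F)\ll_{d,\Theta}X^{-\delta}$ for both averages.
\end{prop}

We use two classical inequalities of van der Corput (see~\cite[Theorem~2.2 and Lemma~2.5]{GK}). Let $S=\sum_{n\in I}e(\varphi(n))$, where $\varphi$ is smooth and real on an interval $I$ of length at most $Y$, and $Y\geq1$. If $\lambda\leq|\varphi''|\leq R\lambda$ on $I$ with $0<\lambda\leq1$, then
\begin{equation}\label{eq:second}
S\ll_R Y\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}
For any $\varphi$ and $1\leq L\leq Y$ we have
\begin{equation}\label{eq:difference}
|S|^2\ll\frac{Y^2}L+\frac YL\sum_{1\leq h\leq L}\Bigl|\sum_{n,\,n+h\in I}e\bigl(\varphi(n+h)-\varphi(n)\bigr)\Bigr|.
\end{equation}
Together they give a crude form of the $K$th derivative test.

\begin{lem}\label{lem:derivative}
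Let $K\geq2$ and $0<\varepsilon\leq1$. If $\lambda\leq|\varphi^{(K)}|\leq R\lambda$ on $I$, where $Y^{\varepsilon-K}\leq\lambda\leq Y^{-\varepsilon}$, then $S\ll_{K,R}Y^{1-\varepsilon/4^K}$.
\end{lem}

\begin{proof}
The case $K=2$ follows from~\eqref{eq:second}. For $K\geq3$ apply~\eqref{eq:difference} with $L=\min(Y,Y^{-\varepsilon/2}/\lambda)\geq Y^{\varepsilon/2}$. The first term and the shifts $h<LY^{-\varepsilon/2}$ contribute $\ll Y^{2-\varepsilon/2}$. For the other shifts, the $(K-1)$th derivative of $\varphi(x+h)-\varphi(x)$ has modulus between $h\lambda$ and $Rh\lambda$, and
\[Y^{\varepsilon/2-(K-1)}\leq\min(Y^{1-\varepsilon/2}\lambda,Y^{-\varepsilon})\leq h\lambda\leq Y^{-\varepsilon/2}.\]
By induction, with $\varepsilon/2$ in place of $\varepsilon$, they contribute $\ll Y^{2-2\varepsilon/4^K}$.
\end{proof}

For the primes we also use Chebyshev's bound $\sum_{p\leq X}\log p\gg X$ and Vaughan's identity for the von Mangoldt function $\Lambda$ (see~\cite[Proposition~13.4]{IK}). With both parameters equal to $Z^{1/3}$, the identity says that for $n>Z$
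\begin{equation}\label{eq:vaughan}
\Lambda(n)=\sum_{\substack{ry=n\\ r\leq Z^{2/3}}}(a_r\log y+b_r)+\sum_{\substack{ry=n\\ r,y>Z^{1/3}}}\Lambda(r)c_y.
\end{equation}
Here the coefficients do not depend on $n$, and $|a_r|\leq1$, $|b_r|\leq\log r$, $|c_y|\leq\tau(y)$, where $\tau$ is the divisor function.

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
Let $\sigma$ be the least distance between distinct elements of $\Theta\cup\{1\}$, and put
\[K=3d+4,\qquad\kappa=4^{-K},\qquad\delta=\min(\sigma/5,\kappa/7).\]
We may assume that $X$ is large. The integers $n\leq2X^{1/2}$ and the proper prime powers are negligible. So it suffices to show that the sums of $e(F(n))$ and of $\Lambda(n)e(F(n))$ over $Z<n\leq2Z$ are $\ll Z^{1-\kappa/7}$ whenever $X^{1/2}\leq Z\leq X/2$.

Differentiating $K$ times removes $P$:
\[G(x):=x^KF^{(K)}(x)=\sum_{\theta\in\Theta}\theta(\theta-1)\cdots(\theta-K+1)\beta_\theta x^\theta.\]
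Let $\vartheta$ be the largest exponent for which the second alternative holds, and put $T=|\beta_\vartheta|Z^\vartheta$. Since $X^\delta\leq Z^{2\delta}$, we have $Z\leq T\leq Z^{d+1}$. On $[Z,2Z]$ the terms with $\theta>\vartheta$ are $\ll1$, and those with $\theta<\vartheta$ are $\ll TZ^{4\delta-\sigma}$. As $\vartheta\notin\Z$, it follows that
\[|G(x)|\asymp T\quad\text{and likewise}\quad|G'(x)|\asymp T/Z\qquad(Z\leq x\leq2Z).\]

Let $Z^{1/3}\leq Y\leq Z$, let $I\subset[Y,2Y]$ be a non-empty interval and let $r\in\N$ satisfy $rI\subset[Z,2Z]$. We claim that
\begin{equation}\label{eq:two_sums}
\sum_{y\in I}e(F(ry))\ll Y^{1-\kappa},\qquad\sum_{y\in I}e\bigl(F(ry)-F(r'y)\bigr)\ll Y^{1-\kappa},
\end{equation}
the latter for every integer $r'\neq r$ with $r'I\subset[Z,2Z]$. Indeed, the $K$th derivatives of the two phases are $y^{-K}G(ry)$ and $y^{-K}(G(ry)-G(r'y))$. The first has order $\lambda=TY^{-K}$, and by the mean value theorem the second has order $\lambda=TY^{1-K}|r-r'|/Z$. Since $1\leq|r-r'|\leq Z/Y$ and $Z\leq T\leq Y^{K-1}$, in both cases $Y^{1-K}\leq\lambda\leq Y^{-1}$. Lemma~\ref{lem:derivative} with $\varepsilon=1$ gives~\eqref{eq:two_sums}.

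The choice $r=1$, $Y=Z$ settles the sum over the integers. For the sum with $\Lambda$ we insert~\eqref{eq:vaughan}. By partial summation and the first bound in~\eqref{eq:two_sums}, the first part contributes
\[\ll\log Z\sum_{r\leq Z^{2/3}}(Z/r)^{1-\kappa}\ll Z^{1-\kappa/3}\log^2Z.\]
Split the second part into $\ll\log Z$ sums $S_Y$ in which $Y<y\leq2Y$, where $Z^{1/3}\leq Y\leq2Z^{2/3}$. We apply Cauchy's inequality in $y$, using $\sum_{y\leq2Y}\tau(y)^2\ll Y\log^3Z$, and expand the square. There are $\ll Z/Y$ diagonal pairs $r=r'$, and the second bound in~\eqref{eq:two_sums} covers all other pairs. Hence
\[|S_Y|^2\ll Y\Bigl(\frac ZY\,Y+\frac{Z^2}{Y^2}\,Y^{1-\kappa}\Bigr)\log^5Z\ll Z^{2-\kappa/3}\log^5Z,\]
which completes the proof.
\end{proof}

\section{The case of a single pseudo-polynomial}\label{sec:single}

The following lemma selects the length of summation.

\begin{lem}\label{lem:scale}
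For $r,C\in\N$ there is $D=D(r,C)$ such that the following holds for all integers $H\geq H_0(r)$. Given $\omega_1,\ldots,\omega_r\in\R$, there is an integer $X$ with $H^C\leq X\leq H^D$ for which every number $\beta=h_1\omega_1+\cdots+h_r\omega_r$ with integers $|h_i|\leq H$ satisfies
\[|\beta|\leq X^{-C}\qquad\text{or}\qquad|\beta|\geq X^{-1/C}.\]
\end{lem}

\begin{proof}
Put $s=2r+1$, $X_1=H^C$ and $X_{j+1}=(HX_j^C)^C$, and define $D$ by $X_s=H^D$. Suppose that none of $X_1,\ldots,X_s$ works. Then there are numbers $\beta_j$ of the given form with $X_j^{-C}<\beta_j<X_j^{-1/C}$, and so $0<\beta_{j+1}<\beta_j/H$. As for expansions in base $H$, the $H^s$ sums $c_1\beta_1+\cdots+c_s\beta_s$ with digits $0\leq c_j<H$ are distinct. But each is an integer combination of the $\omega_i$ with coefficients of modulus at most $sH^2$. Thus $H^{2r+1}\leq(2sH^2+1)^r$, which is false for large $H$.
\end{proof}

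To detect small fractional parts we use the kernel of de la Vall\'ee Poussin,
\[W(t)=\cos^{2H}(\pi t)=\sum_{|h|\leq H}w_he(ht),\qquad w_h=4^{-H}\binom{2H}{H+h}.\]
The $w_h$ are positive with sum $1$, and the largest is $w_0\geq1/(2H+1)$. Moreover $0\leq W\leq1$, and the inequality $\cos x\leq\exp(-x^2/2)$ on $[0,\pi/2]$ shows that
\begin{equation}\label{eq:tail}
W(t)\leq\exp(-H^{1/3})\qquad\text{if }\norm t>H^{-1/3}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:single_prime}]
We use the first average in~\eqref{eq:averages} for Theorem~\ref{thm:single} and the second for Theorem~\ref{thm:single_prime}. We may assume that $0\leq\xi<1$ and that $N$ is large in terms of $f$. Put $u=f-\frac12$. Then $\fl{f(n)}$ is an integer nearest to $u(n)$, so
\begin{equation}\label{eq:floor}
\norm{\xi\fl{f(n)}}\leq\norm{\xi u(n)}+\norm{u(n)}.
\end{equation}

Let $d$ be the least integer exceeding all exponents of $f$, and let $\Theta$ be the set of its non-integral exponents. Take $\delta$ from Proposition~\ref{prop:sums} and put $C=d+\lceil3/\delta\rceil$. Apply Lemma~\ref{lem:scale} to the numbers $1,\xi$ with $H=\fl{N^{1/D}}$, where $D=D(2,C)$. For the resulting $X\leq N$, each $\beta=h_0+h_1\xi$ with $|h_0|,|h_1|\leq H$ is of one of two kinds.
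\begin{itemize}
\item If $|\beta|\leq X^{-C}$, then $\beta u(n)\ll X^{-1}$ and hence $\cos(2\pi\beta u(n))\geq0$ for all $n\leq X$.
\item Otherwise $X^{-1/C}\leq|\beta|\leq2H\leq2X^{1/C}$. Then Proposition~\ref{prop:sums} applies to $F=\beta u$ and gives $\E e(\beta u)\ll X^{-\delta}\leq H^{-3}$.
\end{itemize}
Of the terms of the first kind we keep only $h_0=h_1=0$, and obtain
\[\E W(u)W(\xi u)=\sum_{h_0,h_1}w_{h_0}w_{h_1}\E\cos\bigl(2\pi(h_0+h_1\xi)u\bigr)\geq w_0^2-\mathcal O(H^{-3})\gg H^{-2}.\]
By~\eqref{eq:tail} there is $n\leq X$, prime in the case of the second average, for which $\norm{u(n)}$ and $\norm{\xi u(n)}$ are both at most $H^{-1/3}$. In view of~\eqref{eq:floor}, both theorems hold with $\eta=1/(3D)$.
\end{proof}

\section{The multi-dimensional case}\label{sec:multi}

A combination of several pseudo-polynomials can be a polynomial. In particular Theorem~\ref{thm:multi} contains Theorem~\ref{thm:vinogradov}, as the pair $x^{3/2}$, $x^{3/2}+x^j$ shows. We use Vinogradov's theorem only in the next lemma, together with an averaging in the manner of Varnavides~\cite{Var}.

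\begin{lem}\label{lem:polynomials}
For $m,d\in\N$ there is $B=B(m,d)\in\N$ with the following property. If $H$ is large in terms of $m$ and $d$, if $X\geq H^B$, and if $Q_1,\ldots,Q_m$ are real polynomials of degree at most $d$ without constant term, then
\[\frac1X\sum_{n\leq X}\prod_{i=1}^mW(Q_i(n))\geq H^{-B}.\]
\end{lem}

\begin{proof}
We first show that for each $s$ there is $\gamma_s=\gamma_s(d)$ such that, for $M\geq2$, any $s$ monomials $\alpha t^j$ with $1\leq j\leq d$ are simultaneously within $1/M$ of integers for some positive integer $t\leq M^{\gamma_s}$. For $s=1$ this is Theorem~\ref{thm:vinogradov}. For $s>1$, choose $t_1$ for the first $s-1$ monomials, with $M^{1+d\gamma_1}$ in place of $M$. If $\alpha t^j$ is the last monomial, choose $t_2\leq M^{\gamma_1}$ with $\Vert\alpha t_1^jt_2^j\Vert\leq1/M$. Then $t=t_1t_2$ works, with $\gamma_s=(1+d\gamma_1)\gamma_{s-1}+\gamma_1$.

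Put $L=(dH)^{\gamma_{md}}$ and take $B$ so that $H^B\geq4L^2$. For each positive integer $y\leq X/L$ we apply the above, with $M=dH$, to the monomials of the polynomials $t\mapsto Q_i(yt)$. This gives $n=yt\leq X$ with $t\leq L$ and $\norm{Q_i(n)}\leq1/H$ for all $i$. Each $n$ arises from at most $L$ values of $y$, so we find at least $X/(2L^2)$ such $n$. Since $W(t)\geq1-\pi^2H\norm t^2$, the product is at least $\frac12$ at each of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:multi} and~\ref{thm:multi_prime}]
We may assume that $0\leq a_{ij}<1$ and that $N$ is large. All constants below depend only on $\ell$ and the $f_j$. Let $d\in\N$ exceed all exponents of the $f_j$, and let $\Theta$ be the set of the non-integral ones. Write $f_j=P_j+g_j$, where $g_j$ consists of the terms with exponents in $\Theta$. Since $g_j(1)>0$, we can fix $c>0$ such that $0<cg_j(1)<1$ for all $j$. Put $m=k+\ell$ and
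\[u_j=f_j-cg_j(1)\quad(1\leq j\leq k),\qquad u_{k+i}=\sum_{j=1}^ka_{ij}u_j\quad(1\leq i\leq\ell).\]
If $\norm{u_i(n)}\leq\varepsilon$ for all $i\leq m$ and $\varepsilon$ is small enough, then $\fl{f_j(n)}$ is the integer nearest to $u_j(n)$. Consequently
\begin{equation}\label{eq:floor_multi}
\max_{1\leq i\leq\ell}\Bigl\Vert\sum_{j=1}^ka_{ij}\fl{f_j(n)}\Bigr\Vert\leq(k+1)\varepsilon.
\end{equation}

Our choice of shifts allows us to write
\[u_i=Q_i+v_i,\qquad v_i(x)=\sum_{\theta\in\Theta}\omega_{i\theta}(x^\theta-c)\qquad(1\leq i\leq m),\]
where $Q_i$ is a polynomial without constant term and $\omega_{i\theta}\ll1$. Take $\delta$ from Proposition~\ref{prop:sums} and $B$ from Lemma~\ref{lem:polynomials}, and put $C=d+\lceil(m+B+1)/\delta\rceil$. Apply Lemma~\ref{lem:scale} to all the $\omega_{i\theta}$ with $H=\fl{N^{1/D}}$, where $D=D(m|\Theta|,C)$. This yields $X$ with $H^B\leq H^C\leq X\leq N$. For $\bh\in\Z^m\cap[-H,H]^m$ we have, in vector notation,
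\[\bh\cdot\mathbf v(x)=\sum_{\theta\in\Theta}\beta_\theta(x^\theta-c),\qquad\beta_\theta=\sum_{i=1}^mh_i\omega_{i\theta}\ll X^{1/C}.\]
Call $\bh$ small if $|\beta_\theta|\leq X^{-C}$ for all $\theta$. In that case $\bh\cdot\mathbf v(n)\ll X^{-1}$ for $n\leq X$. If $\bh$ is not small, then by the choice of $X$ Proposition~\ref{prop:sums} applies and gives
\begin{equation}\label{eq:not_small}
\E e(P+\bh\cdot\mathbf v)\ll H^{-m-B-1}
\end{equation}
uniformly for all real polynomials $P$ of degree at most $d$.

For Theorem~\ref{thm:multi} we average over the integers. The weight $\Phi=\prod_iW(Q_i)$ is non-negative and is a convex combination of functions $e(P)$ as in~\eqref{eq:not_small}. We expand $\prod_iW(v_i)$ and drop the small $\bh\neq\mathbf0$, for which $\Phi\cos(2\pi\bh\cdot\mathbf v)\geq0$. By~\eqref{eq:not_small} and Lemma~\ref{lem:polynomials},
\[\E\prod_{i=1}^mW(Q_i)W(v_i)\geq w_0^m\,\E\Phi-\mathcal O(H^{-m-B-1})\gg H^{-m-B}.\]

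For Theorem~\ref{thm:multi_prime} we average over the primes. By hypothesis $\sum_jb_jg_j=0$ implies $\sum_jb_jP_j=0$, so $g_j\mapsto P_j$ extends to a linear map on the real span of the $g_j$. This map does not depend on $A$, and it sends $\sum_\theta\beta_\theta x^\theta$ to $\bh\cdot\mathbf Q$. For small $\bh$ the coefficients of $\bh\cdot\mathbf Q$ are therefore $\ll X^{-C}$, and $\cos(2\pi\bh\cdot\mathbf u(n))\geq0$ for $n\leq X$. Together with~\eqref{eq:not_small} this gives
\[\E\prod_{i=1}^mW(u_i)\geq w_0^m-\mathcal O(H^{-m-B-1})\gg H^{-m}.\]

In both cases~\eqref{eq:tail} provides $n\leq N$, prime in the second case, such that $\norm{u_i(n)}\leq2H^{-1/3}$ for all $i$. By~\eqref{eq:floor_multi} the theorems hold with $\eta=1/(3D)$.
\end{proof}

\section*{Final remarks}

The argument of Section~\ref{sec:single} uses only two properties of $f$: polynomial growth, and a power saving for $\E e(\beta f)$ when $X^{-\delta}\leq|\beta|\leq X^\delta$, for some $\delta>0$. Any real sequence with these properties therefore satisfies the inequality of Theorem~\ref{thm:single}. The narrowness of this range of $\beta$ is what makes the proof short. It is also the reason why $\eta$ is small, since the scales in Lemma~\ref{lem:scale} have to lie far apart.

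\end{document}
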